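\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mcT}{\mathcal T}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcD}{\mathcal D}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bdd}{\partial}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{The Goeritz group of a bridge sphere for the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how pairs of disjoint disks on opposite sides of a bridge sphere vary in two-parameter families. We prove that the Goeritz group of the $n$-bridge sphere for the unknot is finitely generated if and only if $n\leq 3$. It follows that the hyperelliptic Goeritz group of the genus $g$ Heegaard splitting of $S^3$ is not finitely generated for any $g\geq 3$.
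\end{abstract}

\maketitle

\section{Introduction}

The Goeritz group of a Heegaard splitting consists of the mapping classes of the Heegaard surface that extend over both handlebodies. Goeritz \cite{Go} showed that it is finitely generated for the genus two splitting of $S^3$. A modern proof is due to Scharlemann \cite{Sc}, and presentations were found by Akbas \cite{Ak} and Cho \cite{Ch}. Powell \cite{Po} proposed a finite generating set for the splitting of $S^3$ of each genus. The assertion that this set generates is known as the Powell Conjecture, and Freedman and Scharlemann \cite{FS} proved it in genus three.

The counterpart for knots of a Heegaard splitting of $S^3$ is a bridge sphere for the unknot. By a theorem of Otal \cite{Ot} there is one such sphere with $n$ bridges for each $n$. Its Goeritz group $G_n$ is the intersection of two copies of the Hilden group, each of which is finitely presented \cite{Hi}, \cite{BH}. Hirose, Iguchi, Kin and Koda \cite{HIKK} introduced Goeritz groups of bridge surfaces. They showed that $G_{g+1}$ is the quotient, by a central involution, of the hyperelliptic Goeritz group of the genus $g$ splitting of $S^3$. In particular $G_3$ is finitely presented. Their work leaves open whether $G_n$ is finitely generated, or finitely presented, for $n\geq 4$. This is the hyperelliptic form of Powell's problem.

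In this paper we show that $G_n$ is not finitely generated for any $n\geq 4$ (Theorem \ref{thm:main}). Thus the hyperelliptic analogue of the Powell Conjecture is false in every genus $g\geq3$, whatever finite set of generators is proposed. This includes genus three, where the Powell Conjecture itself is true.

Our setting resembles that of Tomova \cite{To}, who studies a bridge surface through disjoint compressing disks and cut-disks on its two sides, and through the simpler surfaces obtained by compressing along them. We fix one disk below the bridge sphere and compress along it. A cut-disk lets us lift disks from the compressed sphere back to the bridge sphere. In this way we find upper disks so complicated that the fixed disk is the only lower disk anywhere near them, and we show that these disks separate the simple ones from each other. On the other hand, a path of spanning disks for the unknot gives a sequence of pairs of disjoint disks on opposite sides of the bridge sphere. We prove that the parity of the number of times this sequence crosses the separating set depends only on the ends of the path. A finite generating set would give paths that never cross it.

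Several ideas are borrowed. Finding upper and lower disks in a spanning surface goes back to Gabai \cite{Ga}. Following disjoint pairs of disks along an isotopy, and the eyeglass twists that we use, come from \cite{FS}. The description of curves by regions of the hyperbolic plane is that of Kent, Leininger and Schleimer \cite{KLS}, and the twisting argument in Lemma \ref{lem:deep} is modeled on one of Minsky, Moriah and Schleimer \cite{MMS}.

\section{Definitions and preliminaries}

Let $K\subset S^3$ be the unknot and let $P$ be its $n$-bridge sphere. Until the last section we assume $n\geq 4$. The balls above and below $P$ are denoted $A$ and $B$, and $P_K=P-K$. The {\em Goeritz group} $G_n$ is the group of orientation preserving mapping classes of $P_K$ that extend over both $(A,K\cap A)$ and $(B,K\cap B)$.

A {\em curve} on a punctured sphere is a simple closed curve with at least two punctures on each side, usually considered up to isotopy. We write $i(\cdot,\cdot)$ for geometric intersection number, $T_c$ for the Dehn twist about $c$, and $d$ for distance in the curve graph. Recall that $d(u,v)\leq 2i(u,v)+1$ \cite[Lemma 2.1]{MM}.

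A curve on $P_K$ is an {\em upper curve} if it bounds a disk in $A-K$. A {\em cut-disk} is a disk in $A$ or $B$ that is bounded by a curve and meets $K$ once. A {\em shadow} of a bridge is an arc of $P$ that cobounds a bridge disk with it. If $s$ is an arc joining two punctures, $\hat s$ denotes the boundary of a regular neighborhood of $s$. When $s$ is a shadow of an upper bridge, $\hat s$ is an upper curve and is called an {\em upper bridge curve}. These are exactly the upper curves that enclose two punctures. Lower curves and lower bridge curves are defined in the same way.

The bridges of $K$ have shadows that form an embedded polygon in $P$. We list its sides in order as
$$b_0,\ a_0,\ b_1,\ a_1,\ \ldots,\ b_{n-1},\ a_{n-1},$$
where the $a_i$ are upper shadows and the $b_i$ are lower shadows.

Suppose two upper curves $u$ and $v$ intersect essentially. Surgery on the disk bounded by $u$, along an outermost subdisk of the disk bounded by $v$, gives two upper curves. Each is disjoint from $u$, meets $v$ fewer times than $u$ does, and misses every curve that misses $u\cup v$. We call this {\em surgery of $u$ towards $v$}. This observation and the next two lemmas apply to any trivial tangle.

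\begin{lemma}\label{lem:wave}
Let $h_1,\ldots,h_m$ be disjoint, non-parallel upper bridge curves and let $W$ be the complement in $P$ of the twice punctured disks they bound. Suppose an upper curve $u$ is in minimal position with the $h_j$ and meets at least one of them. Then some component $\omega$ of $u\cap W$ has both ends on the same $h_j$, and forms an upper curve with either subarc of $h_j$ joining its ends. In particular no upper bridge has its endpoints on opposite sides of $\omega$ in $W$.
\end{lemma}

\begin{proof}
Choose disjoint disks bounded by the $h_j$ and a disk bounded by $u$ that meets them only in arcs. An outermost subdisk of the latter meets $P$ in an arc $\omega$ with both ends on some $h_j$. If $\omega$ lay in the twice punctured disk, it would separate the two punctures by minimality. This is impossible because they are joined by a bridge that misses the subdisk. So $\omega\subset W$, and surgery along the subdisk gives the required disks.
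\end{proof}

We call such an arc $\omega$ a {\em wave}.

\begin{lemma}\label{lem:slide}
Let $h$ be an upper bridge curve. Suppose $c$ and $c'$ cobound an annulus in $P$ that contains the twice punctured disk bounded by $h$ and no other punctures. Then $T_h$ and $T_cT_{c'}^{-1}$ extend to homeomorphisms of $A$ that are the identity near $K\cap A$.
\end{lemma}

\begin{proof}
The map $T_h$ extends as a twist along a disk. For the second map, shrink the ball cut off by this disk into a collar of the annulus and carry it once around the annulus.
\end{proof}

Let $h$ be an upper bridge curve and $\beta$ a disjoint lower bridge curve. Join the twice punctured disks they bound by an arc, and let $c$ be the boundary of a regular neighborhood of the union. By Lemma \ref{lem:slide}, applied on each side of $P$, the map
$$\theta=T_cT_h^{-1}T_\beta^{-1}$$
extends to a homeomorphism of $S^3$ that is the identity near $K$. Following \cite{FS} we call $\theta\in G_n$ an {\em eyeglass twist} on $h$ and $\beta$.

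\section{The compressed sphere and its properties}

From now on $\beta=\hat b_0$ and $k=n-2$. Let $Q$ be the sphere with $2n-2$ punctures obtained by compressing $P_K$ along the lower disk bounded by $\beta$ and discarding the twice punctured component. Equivalently, $Q$ is $P_K$ with the endpoints of $b_0$ filled in. We record the position of $b_0$ by a point $x\in Q$, so that curves of $P_K$ disjoint from $\beta$ can be regarded as curves in $Q-x$. The image in $Q$ of such a curve $u$ is denoted $\bar u$.

Let $a_*=a_{n-1}\cup b_0\cup a_0$. Its endpoints are punctures $p\in a_0$ and $q\in a_{n-1}$ of $Q$. Let $\tau\subset A$ be the trivial tangle with shadows $a_*,a_1,\ldots,a_k$. Below $Q$ we keep the bridges with shadows $b_1,\ldots,b_{n-1}$, and we let $\mcL$ be the set of lower curves on $Q$ for this tangle.

\begin{defin}
Let $\mcT$ be the set of upper curves on $P_K$ that are disjoint from $\beta$. The depth of $u\in\mcT$ is the distance $d(\bar u,\mcL)$ in the curve graph of $Q$.
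\end{defin}

If $u\in\mcT$, then $p$, $q$ and $x$ lie on the same side of $u$, since upper bridges join $p$ and $q$ to the ends of $b_0$. So $\bar u$ is indeed a curve on $Q$. The depths of disjoint curves differ by at most one. The curve $\hat a_1$ has depth at most one because it misses $\hat b_3$.

\begin{lemma}\label{lem:onlyone}
Let $u\in\mcT$. If $i(u,l)\leq m$ for some lower curve $l\neq\beta$ on $P_K$, then $\depth(u)\leq 2m+1$.
\end{lemma}

\begin{proof}
Put $u$, $l$ and $\beta$ in minimal position. If $l$ meets $\beta$, replace it by the union of a wave of $l$ and a subarc of $\beta$. This does not add intersections with $u$. In either case we obtain a lower curve that is disjoint from $\beta$ and has punctures of $Q$ on both sides. Its image lies in $\mcL$ and meets $\bar u$ at most $m$ times.
\end{proof}

\begin{lemma}\label{lem:lift}
Any collection of disjoint upper bridge curves on $Q$ for the bridges of $\tau$ over $a_1,\ldots,a_k$ is the image of a collection of disjoint upper bridge curves in $\mcT$.
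\end{lemma}

\begin{proof}
The shadows $a_0$ and $b_0$ exhibit $P$ as perturbed. As in the proof of \cite[Theorem 2.1]{To}, the boundary of a regular neighborhood of their bridge disks is a twice punctured sphere made of one cut-disk on each side of $P$. The upper cut-disk cuts off from $A$ a ball containing the bridge over $a_0$ and one end of the bridge over $a_{n-1}$. Replacing the contents of this ball by a single unknotted arc ending at $p$ turns $K\cap A$ into $\tau$. The ball is then a regular neighborhood of an endpoint of $\tau$, so disks in $A-\tau$ can be isotoped off it. After this they are disjoint from $K$ and from $\beta$.
\end{proof}

\section{Separating the curves of small depth}

We first find upper bridge curves from which all curves of small depth look alike.

\begin{lemma}\label{lem:deep}
For every $r$ there are disjoint upper bridge curves $h_1,\ldots,h_k\in\mcT$, one for each of the bridges over $a_1,\ldots,a_k$, with the following property. Let $W\subset Q$ be the complement of the twice punctured disks bounded by the $\bar h_j$. There are arcs $s_0,s_1,\ldots,s_k$ in $W$ such that
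\begin{enumerate}
\item for $j\geq1$, $s_j$ joins $\bar h_j$ to $\bar h_{j+1}$, where $h_{k+1}=h_1$,
\item $s_0$ has both ends on $\bar h_k$ and cuts off from $W$ a disk punctured by $p$ and $q$,
\item if $w$ is a curve on $Q$ with $d(w,\mcL)\leq r$, in minimal position with $\bdd W$, then $w\cap W$ contains an arc isotopic to each $s_j$.
\end{enumerate}
In particular each $h_j$ has depth greater than $r$.
\end{lemma}

\begin{proof}
Let $\mcH$ be the group of mapping classes of $Q$ that fix each puncture and extend over $(A,\tau)$. Suppose a curve $c$ is disjoint from, and not parallel to, an upper bridge curve for $\tau$. Let $c'$ be a band sum of the two. By Lemma \ref{lem:slide}, $g=T_cT_{c'}^{-1}\in\mcH$. If $\lambda$ is a measured lamination with $i(\lambda,c)>0$, then
\begin{equation}\label{eq:twist}
g^N[\lambda]\longrightarrow [\,i(\lambda,c)\,c+i(\lambda,c')\,c'\,]\quad\text{in }\PML(Q),
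\end{equation}
where the second term is absent if $c'$ is inessential. Every Hausdorff limit of closed geodesics converging in $\PML(Q)$ to this point contains the geodesic $c$. So if $c$ crosses the boundary of a geodesic subsurface, then all curves sufficiently near the limit point contain arcs in that subsurface isotopic to each of the arcs of $c$.

A curve with finite $\mcH$-orbit is disjoint from $\hat a_1$, and by \eqref{eq:twist} it is disjoint from every curve that misses $\hat a_1$. So it equals $\hat a_1$. For the same reason it equals $\hat a_2$, which is absurd. Thus $\mcH$ is infinite and irreducible, and by Ivanov's theorem \cite{Iv} it contains a pseudo-Anosov map $\psi$.

The arcs $b_1,a_1,\ldots,b_{n-1},a_*$ form a polygon in $Q$. Let $c_0$ follow this polygon, crossing it once at each $b_i$ and, if $n-1$ is odd, once at $a_*$. Then $c_0$ misses $\hat a_1$. Outside the disks bounded by $\hat b_1,\ldots,\hat b_{n-1}$, the arcs of $c_0$ join these disks in a cycle. No curve of $\mcL$ contains such a cycle of arcs. Indeed, by Lemma \ref{lem:wave} it would also contain a wave, and a wave at one disk separates the remaining disks and so crosses the cycle. Applying \eqref{eq:twist} to $c_0$, we may therefore conjugate $\psi$ in $\mcH$ so that its repelling fixed point is outside the closure of $\mcL$. Then $\psi^m(\mcL)$ converges uniformly to the attracting fixed point $[\lambda]$.

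Next choose a simple closed curve $c'$ that crosses $a_1,\ldots,a_{k-1}$ once each, in this order, and has $a_k$ and $a_*$ on the same side. Let $c$ be a band sum of $c'$ and $\hat a_*$ along an arc that starts on $c'$ between $a_{k-1}$ and $a_1$, crosses $a_k$ once and misses the other $a_j$. Outside the disks bounded by $\hat a_1,\ldots,\hat a_k$, the curve $c$ consists of arcs of the kinds described in (1) and (2). Let $g=T_cT_{c'}^{-1}\in\mcH$. By \eqref{eq:twist}, for some $N$ the point $[\lambda']=g^N[\lambda]$ has a neighborhood $U$ in which every curve contains copies of all these arcs.

The sets $g^N\psi^m(\mcL)$ converge uniformly to $[\lambda']$, and $\lambda'$ is filling and uniquely ergodic. If curves $v_m$ converge to $[\lambda']$ and $w_m$ is disjoint from $v_m$, then any limit of the $w_m$ has zero intersection with $\lambda'$ and so equals $[\lambda']$. Repeating this $r$ times shows that, for large $m$, the map $f=g^N\psi^m$ takes every curve within distance $r$ of $\mcL$ into $U$. Set $\bar h_j=f^{-1}(\hat a_j)$, pull back the arcs of $c$ by $f$, and apply Lemma \ref{lem:lift}.
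\end{proof}

\begin{prop}\label{prop:wall}
For every $r\geq1$ there are a function $\phi:\mcT\to\Z/2$ and an eyeglass twist $\theta$ on some upper bridge curve and $\beta$ such that
\begin{enumerate}
\item $\phi(\theta(\hat a_1))\neq\phi(\hat a_1)$,
\item $\phi(u)=\phi(v)$ whenever $u,v\in\mcT$ are disjoint and have depth at most $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $h_1,\ldots,h_k$ from Lemma \ref{lem:deep}, applied with $r+1$.

{\bf Case 1:} $n\geq5$, so $k\geq3$. Let $Y\subset W$ be the open pair of pants determined by $\bar h_1\cup s_1\cup\bar h_2$. Choose a complete finite area hyperbolic metric on $Q$ in which the $h_j$ and $\bdd Y$ are geodesics. After an isotopy supported in $W$ we may assume $x\in Y$. Fix a lift $\tilde x\in\mathbb H^2$ and let $\tilde Y$ be the component of the preimage of $Y$ containing it.

For $u\in\mcT$, take an isotopy of $Q$ carrying $u$ to the geodesic $\bar u$. Its lift carries $\tilde x$ into a component of the complement of the preimage of this geodesic. Call that component $R(u)$. It depends only on the isotopy class of $u$ in $Q-x$; see \cite{KLS}. We need three properties of these regions.

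\begin{itemize}
\item[(a)] If $u,v\in\mcT$ are disjoint, then $R(u)\cap R(v)\neq\emptyset$. When $\bar u\neq\bar v$, one isotopy straightens both curves. When $\bar u=\bar v$, the annulus between $u$ and $v$ misses $x$, because $x$ is on the same side of each curve as $p$. So $u=v$.

\item[(b)] Pushing $x$ around a loop moves $R(u)$ by the corresponding covering translation. This is immediate from the definition.

\item[(c)] Suppose $\tilde y$ lies in the regions of several curves and projects to $y$. Then one homeomorphism $(Q,x)\to(Q,y)$ takes each of these curves to its geodesic, up to isotopy in $Q-y$. For each curve separately, we can continue the straightening isotopy in the complement of the geodesic until $\tilde x$ arrives at $\tilde y$. By the Birman exact sequence, the isotopy class of the resulting map $(Q,x)\to(Q,y)$ depends only on $\tilde y$.
\end{itemize}

We claim that $R(u)\cap\tilde Y=\emptyset$ if $\depth(u)\leq r$. Suppose $\tilde y$ lies in the intersection. Since $\tilde Y\subset R(h_j)$ for all $j$, property (c) lets us represent $u$ and all the $h_j$ by geodesics, with $b_0$ located at the point $y\in Y$. These curves are in minimal position. By Lemma \ref{lem:wave}, $u$ has a wave $\omega\subset W$ at some $h_j$. Upper bridges join $p$ and $q$ to the ends of $b_0$, so $p$, $q$ and $y$ lie on the same side of $\omega$.

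Now $u$ also contains copies of $s_0,\ldots,s_k$, and $\omega$ does not cross them. The copies of $s_1,\ldots,s_k$ that do not end on $h_j$ connect all the other $h_i$, so these curves lie on one side of $\omega$. Since $\omega$ is a geodesic arc, the other side contains $p$ or $q$. If $j\neq k$, then $\omega$ misses the disk cut off by the copy of $s_0$, which puts $p$ and $q$ on the same side as $h_k$. Hence $j=k$. As $k\geq3$, the arc $\omega$ misses $h_1$, $h_2$ and the copy of $s_1$, and being geodesic it misses $Y$. It therefore separates $y$ from $p$ or $q$. This contradiction proves the claim.

The components of $\mathbb H^2-\tilde Y$ are disjoint closed half-planes. By the claim, $R(\hat a_1)$ lies in one of them, say $H$. Set $\phi(u)=1$ if $R(u)\subset H$ and $\phi(u)=0$ otherwise. Conclusion (2) follows from the claim and (a).

The group $\pi_1(Y,x)$ preserves $\tilde Y$ and is freely generated by two simple loops, one around $h_1$ and one around $h_2$. The stabilizer of $H$ in this group is cyclic, so one of the two loops moves $H$ to a different half-plane. Pushing $x$ around the loop about $h_j$ acts on $\mcT$ as an eyeglass twist on $h_j$ and $\beta$, or its inverse. Conclusion (1) follows from (b).

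{\bf Case 2:} $n=4$, so $k=2$. Let $\Gamma$ be the graph whose vertices are the bridge curves in $\mcT$, with edges joining distinct disjoint curves. Each vertex encloses the ends of one of two bridges, and adjacent vertices belong to different bridges. Suppose a vertex $w$ is surgered towards any $v\in\mcT$. The wave has $p$, $q$ and $x$ on one side, so it has just the ends of the other bridge on the other side. Thus one of the resulting curves is a vertex adjacent to $w$. It follows that $\Gamma$ is connected, and that the vertices disjoint from any given $v\in\mcT$ span a nonempty connected subgraph.

An argument as in \cite{Ch} shows that $\Gamma$ is a tree. Suppose $v$ lies on an embedded cycle. Choose disks for the vertices of the cycle so that adjacent ones are disjoint and the others meet the disk of $v$ minimally, in arcs. There are no triangles, so some such arc exists. Among the subdisks that these arcs cut off from the disk of $v$, take one that is minimal under inclusion, and let $w$ be the vertex that cuts it off. This subdisk misses the disks of both neighbors of $w$ on the cycle. Surgery along it gives a vertex that is disjoint from both neighbors and belongs to the same bridge as they do. So the two neighbors coincide, a contradiction.

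Number $h_1,h_2$ so that $h_1$ is the one nearer to $\hat a_1$ in $\Gamma$. Let $h$ be the vertex preceding $h_1$ on the path from $\hat a_1$, so $h\neq h_2$. Let $\theta=T_cT_{h_1}^{-1}T_\beta^{-1}$ be an eyeglass twist with $c$ disjoint from $h_2$. It acts on $\Gamma$ and fixes $h_1$.

Suppose $\theta(h)=h$. Then $h$ also misses $c$. Delete the bridge enclosed by $h_1$ and its endpoints. Now $c$ is parallel to $\beta$, and $h$ and $h_2$ are distinct upper curves disjoint from it. Every such upper curve encloses exactly the ends of the bridge of $h_2$, so two disjoint ones are parallel. But then $h$ and $h_2$ intersect, and surgery produces disjoint ones that are not parallel. Hence $\theta(h)\neq h$, and $h_1$ separates $\hat a_1$ from $\theta(\hat a_1)$ in $\Gamma$.

On $\Gamma$ let $\phi$ be the indicator function of the component of $\Gamma-h_1$ containing $\hat a_1$. Any other $u\in\mcT$ encloses both bridges, and we give it the value of some vertex disjoint from it. If $\depth(u)\leq r$, these vertices span a connected subgraph that misses $h_1$, so they all have the same value. Two distinct curves enclosing both bridges are never disjoint. This proves (1) and (2).
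\end{proof}

\section{Intersection between a spanning disk and a sweepout}

Let $X$ be the exterior of $K$, a solid torus, and let $S=P\cap X$. Fix a longitude $\ell\subset\bdd X$ that bounds a disk in $X$ and crosses each component of $\bdd S$ once. A {\em spanning disk} is a smooth properly embedded disk in $X$ with boundary $\ell$. Let $\mcD$ be the space of spanning disks. It is connected because $X$ is irreducible. By Hatcher's theorem \cite{Ha1}, \cite{Ha2}, each component of the space of essential disks with given boundary in a compact orientable irreducible 3-manifold has trivial homotopy groups. In particular $\mcD$ is simply connected.

Each side of $S$ has a spine consisting of one meridian of each bridge, joined by arcs to a central vertex. We arrange that $\ell$ crosses these meridians transversely, away from the arcs. Identify the complement of the two spines with $S\times\R$ so that $S=S\times\{0\}$, $\ell$ is vertical, and for large $|t|$ the level $S_t=S\times\{t\}$ is the frontier of a thin neighborhood of a spine. We use the product structure to identify curves on $S_t$ with curves on $P_K$.

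Suppose $t$ is {\em regular} for $D\in\mcD$, that is, $D$ is transverse to $S_t$. Then $D\cap S_t$ consists of $n$ arcs and some circles. No circle is parallel to $\bdd S_t$, since a meridian of $K$ is nontrivial in $X$. Call a circle {\em trivial} if it bounds a disk in $S_t$. The arcs and the nontrivial circles cut $D$ into regions, and the dual graph is a tree. The regions corresponding to its leaves are disjoint subdisks, which we call {\em caps}. There are at least two of them.

A cap is {\em upper} or {\em lower} according to the side of $S_t$ on which it lies near its frontier. The {\em label} of a cap with frontier $s$ is $s$ if $s$ is a circle and $\hat s$ if $s$ is an arc. The interior of a cap meets $S_t$ only in trivial circles. So by Dehn's lemma the label of an upper cap is an upper curve and the label of a lower cap is a lower curve. Labels at the same level are disjoint.

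\begin{lemma}\label{lem:monotone}
Let $t'<t$ be regular for $D$. If there is a lower cap at level $t$, there is one at level $t'$. If there is an upper cap at level $t'$, there is one at level $t$.
\end{lemma}

\begin{proof}
By symmetry we prove only the first statement. Let $V=S\times[t',t]$. A nontrivial circle of $S_t$ or $S_{t'}$ is not null-homotopic in $V$. So it cannot bound a disk that starts into $V$ and whose interior meets $S_t\cup S_{t'}$ only in trivial circles.

Let $E$ be a lower cap at level $t$. If its frontier is a circle, the observation shows that $E\cap S_{t'}$ contains a nontrivial circle. If its frontier is an arc, then $E\cap\ell$ runs along a lower bridge, so $E\cap S_{t'}$ contains an arc. In both cases $E$ contains a cap $E'$ at level $t'$. If the frontier of $E'$ is an arc, then $E'$ contains the bottom of that bridge and is lower. If it is a circle, then $E'$ is lower by the observation.
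\end{proof}

Let $t_A(D)$ be the infimum of the regular levels with an upper cap, and let $t_B(D)$ be the supremum of those with a lower cap.

\begin{lemma}\label{lem:threshold}
The functions $t_A$ and $t_B$ are finite and continuous, and $t_A\leq t_B$. The inequality is strict on a dense subset of $\mcD$.
\end{lemma}

\begin{proof}
For large $t$ the $n$ arcs of $D\cap S_t$ cut off small upper caps, so they are shadows of all the upper bridges. A lower cap would have a label disjoint from these shadows. That label would bound disks on both sides and so give a sphere separating the knot $K$. Thus there is no lower cap for large $t$, and likewise no upper cap for large $-t$. Since every regular level has a cap, both functions are finite and $t_A\leq t_B$. Regular levels are dense, and the caps at a regular level are stable under perturbation of $D$. Continuity therefore follows from Lemma \ref{lem:monotone}.

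For a dense set of disks the level $t=t_B(D)$ contains at most one tangency, and it is nondegenerate. For small $\epsilon$ let $Z$ be the component of $D\cap(S\times[t-\epsilon,t+\epsilon])$ containing it. A cap at level $t-\epsilon$ that misses $Z$ persists to level $t+\epsilon$, so it is upper. The surface $Z$ lies in a single region for the level $t-\epsilon$ and meets that level in at most two components. If it met every cap, the dual tree would have just two leaves, both adjacent to one vertex. This is impossible since the tree has at least $n$ edges. So there is an upper cap at level $t-\epsilon$.
\end{proof}

Let
$$\Omega=\{(D,t)\in\mcD\times\R : t_A(D)\leq t\leq t_B(D)\}.$$
Call $(D,t)$ a {\em reducing point} if $t$ is regular for $D$ and there are both upper and lower caps at level $t$. By Lemmas \ref{lem:monotone} and \ref{lem:threshold}, $\Omega$ is the closure of the set of reducing points. Let $\Omega^*\subset\Omega$ consist of the points $(D,t)$ such that the critical points of the height function on $D$ at level $t$ have Milnor numbers adding up to at most three. This is an open subset of $\Omega$, and the reducing points are dense in it.

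\begin{lemma}\label{lem:simplyconnected}
The space $\Omega^*$ is connected, locally path connected and simply connected.
\end{lemma}

\begin{proof}
Moving $t$ to the nearest point of $[t_A(D),t_B(D)]$ retracts $\mcD\times\R$ onto $\Omega$. So $\Omega$ has all three properties. In a generic family of functions on a surface with at most two parameters, the Milnor numbers on each level add up to at most three \cite{Ce}. Given a path or a disk in $\Omega$ with boundary in $\Omega^*$, make the spanning disks generic by a small vertical perturbation, fixed over the boundary of the parameter space, and apply the retraction. The result lies in $\Omega^*$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\kappa=52$. Every point of $\Omega^*$ has a neighborhood in which only finitely many curves occur as labels at reducing points, and any two of them have intersection number at most $\kappa$.
\end{lemma}

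\begin{proof}
Let $(D,t)\in\Omega^*$. There are at most three tangencies at level $t$. In suitable coordinates each has the form $\pm\xi^2\pm\zeta^m$ with $2\leq m\leq4$. So each has a small disk neighborhood in $S_t$ whose boundary meets $D$ transversely in at most four points. For all nearby pairs $(D',t')$ the intersection $D'\cap S_{t'}$ is the same outside these disks, up to isotopy. When $t'$ is regular, the intersection inside each disk consists of trivial circles and at most two arcs. This leaves finitely many possible labels.

A label passes through each of the small disks at most four times, and it turns around at most two punctures. Elsewhere two labels can be drawn disjoint or parallel. They then cross at most $16$ times in each disk and at most twice at each of two punctures.
\end{proof}

We call a nonempty open subset of $\Omega^*$ {\em small} if it has the property in Lemma \ref{lem:local}.

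\section{A parity for pairs of disjoint disks}

A {\em marked point} is a quadruple $y=(D,t,u,l)$, where $(D,t)$ is a reducing point and $u$ and $l$ are the labels of an upper and a lower cap there. If $l=\beta$, then $u\in\mcT$.

Throughout this section $\phi:\mcT\to\Z/2$ is a function satisfying
\begin{equation}\label{eq:phi}
\phi(u)=\phi(v)\quad\text{whenever } i(u,v)\leq\kappa \text{ and }\depth(u)\leq2\kappa+1.
\end{equation}
For marked points $y$ and $y'$ with labels $u,l$ and $u',l'$, define
$$\delta(y,y')=\begin{cases}\phi(u)+\phi(u')&\text{if } l=l'=\beta,\\ 0&\text{otherwise.}\end{cases}$$

\begin{prop}\label{prop:parity}
There is a function $F$ from the set of marked points to $\Z/2$ such that every point of $\Omega^*$ has a neighborhood over which
\begin{equation}\label{eq:F}
F(y)+F(y')=\delta(y,y')\quad\text{for all marked points } y,y'.
\end{equation}
\end{prop}

\begin{proof}
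Consider the marked points over a small open set. If all of them have lower label $\beta$, then $F(y)=\phi(u)$ solves \eqref{eq:F} there. If some other lower label occurs, then by Lemma \ref{lem:onlyone} every upper label that lies in $\mcT$ has depth at most $2\kappa+1$. By \eqref{eq:phi}, $\delta$ vanishes over this set, and $F=0$ is a solution.

Every nonempty open set contains a reducing point. So over each small set there are exactly two solutions, which differ by a constant, and they restrict to the two solutions over any nonempty open subset. The germs of solutions therefore form a double cover of $\Omega^*$. By Lemma \ref{lem:simplyconnected} this cover has a section.
\end{proof}

We now compute $F$ in a special situation. A {\em bridge disk} will mean a disk in $X$, on one side of $S$, whose boundary is the union of an arc in $S$ and a subarc of $\ell$. Fix a lower bridge disk $E_0$ whose shadow lies inside $\beta$. If $E$ is an upper bridge disk disjoint from $E_0$, let $u_E\in\mcT$ be the curve around its shadow.

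Any family of disjoint bridge disks can be isotoped, fixing $\ell$, into a collar of the boundary of a given spanning disk. By isotopy extension, the family is contained in some spanning disk, which we may take transverse to $S$. Two spanning disks containing the same family are isotopic through such disks. Indeed, we can make them agree near the family, and the complement of a regular neighborhood of the family is again a solid torus.

\begin{lemma}\label{lem:compute}
Let $E$ be an upper bridge disk disjoint from $E_0$. Let $D$ be a spanning disk, transverse to $S$, that contains disjoint upper and lower bridge disks whose shadows are isotopic rel endpoints to those of $E$ and $E_0$. Then
$$F(D,0,u_E,\beta)+\phi(u_E)$$
is independent of $D$ and of $E$.
\end{lemma}

\begin{proof}
Fix $E$. An isotopy of $X$ preserving $S$ and $\ell$ carries the two bridge disks in $D$ to $E$ and $E_0$. So any two choices of $D$ are joined by a path $D_s$ of disks, each of which contains bridge disks with labels $u_E$ and $\beta$. These give caps for all regular pairs near $(D_s,0)$. Hence $(D_s,0)\in\Omega$, and by general position we may assume $(D_s,0)\in\Omega^*$. Since $\delta$ vanishes on two marked points with the same labels, \eqref{eq:F} shows that $F(D,0,u_E,\beta)$ does not depend on $D$. Call it $F(E)$.

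If $E$ and $E'$ are disjoint from each other and from $E_0$, choose $D$ containing all three. Then \eqref{eq:F} gives $F(E)+\phi(u_E)=F(E')+\phi(u_{E'})$.

It remains to connect any two upper bridge disks that miss $E_0$ by a sequence of such disks in which consecutive terms are disjoint. Start with a fixed system of disjoint bridge disks for the $k$ bridges over $a_1,\ldots,a_k$, all missing $E_0$. Given $E$, push it slightly off $\ell$ and remove its circles of intersection with the system. If arcs remain, take an outermost subdisk of $E$ that misses $\bdd X$. Surgery along it replaces one member of the system by a bridge disk that has fewer intersections with $E$ and still misses $E_0$ and the other members. Since $k\geq2$, the old and new systems share a disk. Eventually $E$ is disjoint from the members of the system that belong to the other bridges.
\end{proof}

\section{Main Theorem}

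\begin{thm}\label{thm:main}
The Goeritz group $G_n$ of the $n$-bridge sphere for the unknot is finitely generated if and only if $n\leq3$.
\end{thm}

\begin{proof}
The groups $G_1$ and $G_2$ are finite, and $G_3$ is a quotient of the finitely generated genus two Goeritz group of $S^3$ \cite{Go}, \cite{Sc}, \cite{HIKK}. Suppose $n\geq4$ and $G_n$ is finitely generated.

Let $\hat G$ be the group of orientation preserving mapping classes of the pair $(S,S\cap\ell)$ that extend to diffeomorphisms of $X$ preserving $\ell$ and each side of $S$. Every element of $G_n$ preserves the longitude of $K$ up to isotopy, so $\hat G$ maps onto $G_n$. The kernel is a subgroup of the finitely generated abelian group of twists about $\bdd S$. Thus $\hat G$ has a finite generating set, which we take closed under inverses. Represent each generator by a diffeomorphism $g$ of $X$ that preserves $\ell$ and acts on $S\times[-1,1]$ as a map of $S$ times the identity. Such a map preserves the part of $\Omega^*$ where $|t|<1$ and acts on labels through $G_n$. In particular it takes small subsets of this part to small subsets.

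Let $E_1$ be an upper bridge disk disjoint from $E_0$ with $u_{E_1}=\hat a_1$. Let $D_0$ be a spanning disk that contains $E_0\cup E_1$ and is transverse to $S$. For each generator $g$ choose a path in $\Omega^*$ from $(D_0,0)$ to $(gD_0,0)$. Compactly supported reparametrizations of the factor $\R$ act on $\Omega^*$, so we may assume $t=0$ all along these paths. Cover the paths by finitely many small sets on which $|t|<1$. Only finitely many upper labels occur in these sets. Choose $m\geq\kappa$ so that each of them has intersection number at most $m$ with two different lower curves. The same is then true of all their images under $G_n$. By Lemma \ref{lem:onlyone}, any such image that lies in $\mcT$ has depth at most $2m+1$.

Apply Proposition \ref{prop:wall} with $r=2m+\kappa+2$ to obtain $\phi$ and $\theta$. If $u,v\in\mcT$ and $i(u,v)\leq\kappa$, then surgery of $u$ towards $v$ joins them in $\mcT$ in at most $\kappa+1$ steps, with consecutive curves disjoint. If also $\depth(u)\leq2m+1$, all these curves have depth at most $r$. Therefore
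\begin{equation}\label{eq:last}
\phi(u)=\phi(v)\quad\text{whenever } i(u,v)\leq\kappa\text{ and }\depth(u)\leq2m+1.
\end{equation}
In particular \eqref{eq:phi} holds, and Proposition \ref{prop:parity} provides a function $F$.

The twist $\theta$ extends to a diffeomorphism of $X$ that is the identity on $\bdd X$. So it defines an element of $\hat G$, and this element fixes the shadow of $E_0$. Write it as a product $g_1\cdots g_N$ of generators and let $D_1=g_1\cdots g_ND_0$. Translate the path chosen for $g_j$ by $g_1\cdots g_{j-1}$ and concatenate. This gives a path in $\Omega^*$ from $(D_0,0)$ to $(D_1,0)$, covered by translates of the chosen small sets. By \eqref{eq:last}, $\delta$ vanishes over each of these translates. So $F$ is constant over a neighborhood of each point of the path. As reducing points are dense, the constants agree on overlapping neighborhoods, and
$$F(D_0,0,\hat a_1,\beta)=F(D_1,0,\theta(\hat a_1),\beta).$$

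On the other hand, $D_1$ contains disjoint bridge disks whose shadows are isotopic rel endpoints to those of $\theta(E_1)$ and $E_0$. By Lemma \ref{lem:compute},
$$F(D_0,0,\hat a_1,\beta)+F(D_1,0,\theta(\hat a_1),\beta)=\phi(\hat a_1)+\phi(\theta(\hat a_1))=1.$$
This is a contradiction.
\end{proof}

The double cover of $S^3$ branched over $K$ is again $S^3$, and $P$ lifts to its Heegaard surface of genus $n-1$. The {\em hyperelliptic Goeritz group} is the centralizer of the covering involution in the Goeritz group of this splitting.

\begin{cor}
For $g\geq3$, the hyperelliptic Goeritz group of the genus $g$ Heegaard splitting of $S^3$ is not finitely generated.
\end{cor}

\begin{proof}
By \cite{HIKK}, its quotient by the covering involution is $G_{g+1}$.
\end{proof}

\end{document}
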